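\documentclass[11pt,leqno]{article}
\usepackage{fullpage,amssymb,amsmath}

\title{A short proof of the classification of physical N=6 3-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\g{\mathfrak{g}}
\def\s{\mathfrak{s}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}
\def\cSW{\mathcal{SW}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\maketitle

\begin{abstract}
Cantarini and Kac classified the simple linearly compact physical $N=6$
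3-algebras by computing in the automorphism groups of the associated graded
Lie superalgebras. Starting from the same list of superalgebras, we give a
proof that needs none of these groups. In infinite dimension the bracket
determines a filtration, and the problem reduces to linear algebra on its
first two quotients. We also correct the last part of their theorem: outside
a single one-parameter family, all these 3-algebras come from algebraic ones.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Bagger and Lambert \cite{BL} described three-dimensional Chern--Simons
theories with $N=6$ supersymmetry by means of a ternary bracket. An
{\it $N=6$ 3-algebra} is a complex vector space $T$ with a bracket $[a,b,c]$,
linear in $a$ and $c$, such that
\begin{gather}
[a,b,c]=-[c,b,a],\label{skew}\\
[a,b,[x,y,z]]=[[a,b,x],y,z]-[x,[b,a,y],z]+[x,y,[a,b,z]].\label{FI}
\end{gather}
In the terminology of \cite{CK4}, it is {\it algebraic} when the bracket is
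linear in $b$, and {\it physical} when the bracket is anti-linear in $b$.
All our spaces are linearly compact and all maps are continuous. As in
\cite{CK4}, $T$ is {\it simple} if its bracket is non-zero and the operators
$c\mapsto[a,b,c]$ have no common closed invariant subspace except $0$ and $T$.

If $C$ is an anti-linear involutive automorphism of $T$, the bracket
$[a,Cb,c]$ again satisfies (\ref{skew}) and (\ref{FI}) and is preserved by
$C$. This operation exchanges algebraic and physical 3-algebras, and two
3-algebras linked by it are called {\it trivially related}. So a physical
3-algebra is trivially related to an algebraic one exactly when it has an
anti-linear involutive automorphism.

The main theorem of Cantarini and Kac \cite{CK4} lists the simple physical
$N=6$ 3-algebras and says which are trivially related to algebraic ones.
Their proof, the only one known to us, has two steps. The first attaches to
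$T$ a simple Lie superalgebra $\g_{-1}\oplus\g_0\oplus\g_1$ and takes the
possibilities from the earlier paper \cite{CK3}. The second, which they
single out as the hardest, classifies the anti-linear graded conjugations of
these superalgebras. It uses their automorphism groups \cite{S,CK1}, the
conjugacy of maximal reductive subgroups, factorizations of symplectic
matrices, and a computation in each group.

We keep the first step, including the list from \cite{CK3}
(Theorem \ref{list} below) and the brackets computed there. That list rests
on \cite{K1,K2} and says nothing about anti-linear maps. No result of
\cite{CK4} is used. In finite dimension we replace the second step by the
theorems of Skolem--Noether and Sylvester. In infinite dimension we replace
it by three observations, common to all the families.
\begin{itemize}
\item The differential operator $c\mapsto[a,b,c]$ kills $a$. Hence it is
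surjective exactly when its vector field is non-zero at the origin, and the
bracket alone determines a filtration of $T$.
\item Two conjugations that agree on the first two quotients of this
filtration are intertwined by the square root of their product.
\item On these two quotients a conjugation is, after rescaling, just a real
or quaternionic structure.
\end{itemize}
The argument gives normal forms directly, so the matrix parameters in the
list of \cite{CK4} disappear.

The list of \cite{CK4} is recovered in full, with the small adjustments to
its definitions recorded in Remark \ref{dictionary}. The assertion about
trivial relatedness, however, is false as printed, and we prove a corrected
one. For instance, the $n\times n$ matrices with the bracket
$i(a\bar bc-c\bar ba)$ are said there not to be trivially related to an
algebraic 3-algebra. But $C(b)=i\bar b^t$ is an anti-linear involutive
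automorphism of the algebraic bracket $ab^tc-cb^ta$, and
$$a(Cb)^tc-c(Cb)^ta=i(a\bar bc-c\bar ba).$$

Several of our tools are borrowed. Viewing a triple system as a pair with an
involution is due to Loos \cite{L}. Our pairs are, up to a sign, the
anti-Jordan pairs of Faulkner and Ferrar \cite{FF}; Bashir \cite{B} studied
their automorphisms and classified the corresponding linear triple systems in
finite dimension. Classifying forms through an associated graded object goes
back to Rudakov \cite{R}. It is also the method of \cite{CK1}, where the
filtration comes from a classification of maximal open subalgebras.
Surjectivity is used in a way related to ours in \cite{KR}, and the square
root is taken from the standard proof that Cartan involutions are conjugate.

\section{Examples and the main theorem}

It is convenient to separate the anti-linear part of a physical bracket from
the rest.

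\begin{definition}\label{pair}
A pair $V$ consists of two spaces $V^+,V^-$ and two trilinear brackets
$[\,,\,,]^\pm:V^\pm\times V^\mp\times V^\pm\to V^\pm$ satisfying (\ref{skew})
and (\ref{FI}) whenever these make sense. We write $L(a,b)c=[a,b,c]$. The
center of $V$ consists of the elements $b\in V^\pm$ with $L(a,b)=0$ for all
$a\in V^\mp$. A conjugation of $V$ is an anti-linear bijection
$\tau:V^+\to V^-$ such that
\begin{equation}\label{conj}
\tau[a,\tau b,c]^+=[\tau a,b,\tau c]^-\qquad(a,b,c\in V^+).
\end{equation}
\end{definition}
Condition (\ref{conj}) says that the involution $\sigma=(\tau,\tau^{-1})$ of
$V^+\oplus V^-$ preserves the brackets. It makes $[a,\tau b,c]^+$ a physical
$N=6$ bracket on $V^+$, and it is necessary for this when the center is zero.
We denote the resulting 3-algebra by $V_\tau$, and call $\tau$ and $\tau'$
{\it equivalent} if $V_\tau\cong V_{\tau'}$.

\begin{remark}\label{simil}\em
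Suppose that $V^+=V^-$ as vector spaces and that the center is zero.

(a) A linear bijection $\gamma$ with
$[\gamma a,\gamma b,\gamma c]^\pm=\mu\gamma[a,b,c]^\pm$, $\mu\in\C^\times$, is
called a {\it similitude} with multiplier $\mu$. Then
$(\gamma,\mu^{-1}\gamma)$ is an automorphism of the pair, so each conjugation
$\tau$ is equivalent to $\mu\gamma^{-1}\tau\gamma$. Taking $\gamma$ scalar, we
see that $\tau$ is equivalent to its positive multiples.

(b) Let $\tau$ be an anti-linear bijection with
$[\tau a,\tau b,\tau c]^-=\mu\tau[a,b,c]^+$. The left side of (\ref{conj}) is
then $[\tau a,\mu^{-1}\tau^2b,\tau c]^-$, so $\tau$ is a conjugation if and
only if $\tau^2=\mu$.
\end{remark}

In the examples, $V^+=V^-=V$ unless stated otherwise. Section \ref{lie} shows
that they are pairs with zero center, and the maps $\tau$ are conjugations by
Remark \ref{simil}(b). A bar conjugates the entries of a matrix or the
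coefficients of a power series. We put $I_{p,q}=\diag(I_p,-I_q)$ and
$J=\left(\begin{smallmatrix}0&I_n\\-I_n&0\end{smallmatrix}\right)$.

\begin{example}\label{exA}\em
The pair $\cA(m,n)$, $mn>1$, is $M_{m,n}(\C)$ with $[a,b,c]^\pm=ab^tc-cb^ta$.
The conjugation $\tau b=I_{q,m-q}\,\bar b\,I_{p,n-p}$ gives a 3-algebra
$A^3(m,n)_{p,q}$. For $m=n$, the conjugation $\tau b=i\bar b^t$ gives
$A^3(n)$. In both cases $\mu=1$.
\end{example}

\begin{example}\label{exC}\em
The pair $\cC(2n)$ is $M_{1,2n}(\C)$ with
$$[a,b,c]^\pm=\pm\big(\omega(a,b)c+\omega(a,c)b+\omega(b,c)a\big),
\qquad\omega(a,b)=aJb^t.$$
Let $\tau b=\bar bHJ^t$. The choice $H=\diag(I_{p,n-p},I_{p,n-p})$, for which
$\mu=-1$, gives $C^3(2n)_p$. The choice $H=I_{n,n}$, for which $\mu=1$, gives
$C^3(2n)_\R$.
\end{example}

\begin{example}\label{exP}\em
Let $m=2k$ or $2k+1$, $m\geq1$. The pair $\cP(m)$ is the space of formal power
series in $p_1,\dots,p_k,q_1,\dots,q_k$ and, for odd $m$, also $t$, with
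\begin{gather*}
[f,g,h]^\pm=\pm\big(X_{fg}(h)-X_g(f)h\big),\\
X_f=(2f-Ef)\partial_t+(\partial_tf)E+
\sum_i\big((\partial_{p_i}f)\partial_{q_i}-(\partial_{q_i}f)\partial_{p_i}\big).
\end{gather*}
Here $E=\sum_i(p_i\partial_{p_i}+q_i\partial_{q_i})$, and $\partial_t=0$ for
even $m$. The conjugation $\tau f=\bar f(-p,q,-t)$, with $\mu=1$, gives
$P^3(m)$.
\end{example}

\begin{example}\label{exSW}\em
The pair $\cSW$ is the space of rows $\C[[x]]^2$ with
$$[a,b,c]^\pm=\omega(b,a)c'+\omega(c,b)a'+\omega(a,c)b',$$
where $\omega$ is as in $\cC(2)$ and $'=d/dx$. The conjugations
$\tau b=\bar b$, with $\mu=1$, and $\tau b=\bar b(-x)J$, with $\mu=-1$, give
$SW^3_\R$ and $SW^3_\HH$.
\end{example}

\begin{example}\label{exS}\em
The pair $\cS$ is $\C[[x_1,x_2,x_3]]/\C1$, both brackets being the Jacobian
determinant. The conjugation $\tau f=\bar f$ gives $S^3$.
\end{example}

\begin{example}\label{exW}\em
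On $\C[[x_1,x_2]]$ put $\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$
and
$$\langle f,g,h\rangle_{u,v}=\det\begin{pmatrix}uf&vg&uh\\
\partial_1f&\partial_1g&\partial_1h\\
\partial_2f&\partial_2g&\partial_2h\end{pmatrix}
=uf\{g,h\}-vg\{f,h\}+uh\{f,g\}.$$
For $\beta\in\C$ the pair $\cW(\beta)$ has
$[\,,\,,]^+=\langle\,,\,,\rangle_{1,\beta}$ and
$[\,,\,,]^-=\langle\,,\,,\rangle_{\beta,1}$; when $\beta=0$, the space $V^-$ is
taken modulo constants. For $|\beta|=1$ the conjugation
$\tau f=\bar f(\bar\beta x_1,x_2)$, with $\mu=1$, gives $W^3_\beta$. Note that
$W^3_{-1}=P^3(2)$.
\end{example}

\begin{theorem}\label{main}
(a) Up to isomorphism, the simple linearly compact physical $N=6$ 3-algebras
are:
\begin{itemize}
\item[-] in finite dimension, $A^3(m,n)_{p,q}$ ($mn>1$, $0\leq p\leq n$,
$0\leq q\leq m$), $A^3(n)$ ($n\geq2$), $C^3(2n)_p$ ($n\geq1$, $0\leq p\leq n$)
and $C^3(2n)_\R$ ($n\geq1$);
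\item[-] in infinite dimension, $P^3(m)$ ($m\geq1$), $SW^3_\R$, $SW^3_\HH$,
$S^3$ and $W^3_\beta$ ($|\beta|=1$, $\beta\neq-1$).
\end{itemize}
(b) The 3-algebras $W^3_\beta$ with $\beta\neq\pm1$ are not trivially related
to algebraic ones. All the others are.
\end{theorem}
{\bf Proof.} By Corollary \ref{reduction}, the 3-algebras in (a) are the
$V_\tau$, where $V$ is one of the above pairs and $\tau$ is any of its
conjugations. By Propositions \ref{finite} and \ref{infinite}, every such
$\tau$ is equivalent to one given in the examples.

The map $b\mapsto i\bar b^t$ is an anti-linear involutive automorphism of
$A^3(n)$. Every other listed 3-algebra, except $W^3_\beta$ with
$\beta\neq\pm1$, has real structure constants, so $b\mapsto\bar b$ is such an
automorphism. The exceptions have no anti-linear automorphisms, by
Proposition \ref{noreal}. \hfill$\Box$

\begin{remark}\label{dictionary}\em
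Our list corresponds to that of \cite{CK4} as follows.
\begin{center}
\begin{tabular}{l|l}
Theorem \ref{main} & \cite{CK4}\\ \hline
$A^3(m,n)_{p,q}$ & $A^3(m,n;t)_{ph,C_{p,q}}$\\
$A^3(n)$ & $A^3(n)_\pm$\\
the $C^3(2n)_p$, $0\leq p\leq n$ & the $C^3(2n)_{ph,\pm C_p}$, $1\leq p\leq n$\\
$C^3(2n)_\R$ & $C^3(2n,iS^{2n}_n,\pm i)$\\
$P^3(m)$ & $P^3(m,\varphi;\bar{\ })_\pm$\\
$SW^3_\R$, resp.\ $SW^3_\HH$ & $SW^3(a,\varphi_t)_\pm$ with $\bar aa=1$, resp.\ $-1$\\
$S^3$ & $S^3(\varphi,\bar{\ })_\pm$\\
$W^3_1$, resp.\ $W^3_\beta$ ($\beta\neq\pm1$) &
$W^3(\varphi,\bar{\ })_\pm$, resp.\ $W^3_\beta(\varphi)_\pm$
\end{tabular}
\end{center}
Two formulas of \cite{CK4} need care. In $C^3(2n,H;\alpha)$ the coefficient
$\alpha^{-1}$ should be $\alpha$; as printed, the bracket of
$C^3(2,iS^2_1,\pm i)$ is zero. In $SW^3(a,\varphi_t)_\pm$ we read
$\overline{g(\varphi_t(x))}$ as $\bar g(\varphi_t(x))$. Each bracket on the
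right is then $[a,\tau b,c]^+$ with $\tau$ as in Remark \ref{simil}(b). The
condition $\tau^2=\mu$ imposes two restrictions not stated in \cite{CK4}: in
type $P$ the change of variables $\varphi$ must be real, and in type $W$ we
need $\det\varphi=1$, resp.\ $\beta$. Under these restrictions, the proofs in
Section \ref{class} identify each entry on the right with its entry on the
left.

Conversely, every entry on the left occurs on the right, so the list of
\cite{CK4} is complete. In the last four rows take, in order,
$\varphi(p,q,t)=(-p,q,-t)$; $(a,t)=(I_2,0)$ or $(J,\pi i/2)$; $\varphi=1$;
and $\varphi=\diag(\beta,1)$.
\end{remark}

\begin{remark}\em
In infinite dimension Theorem \ref{main}(b) gives the same isomorphism classes
as \cite{CK4}. In finite dimension it adds $A^3(n)$ and $C^3(2n)_\R$, which
for $n\geq2$ do not occur in the other two series. Indeed, the operators
$c\mapsto[a,b,c]-[b,a,c]$ span a real Lie algebra, whose derived algebra in
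the four series is $su(q,m-q)\oplus su(p,n-p)$, $sl_n(\C)$, $sp(p,n-p)$ and
$sp_{2n}(\R)$, respectively.
\end{remark}

\section{From 3-algebras to Lie superalgebras}\label{lie}

The construction in this section is that of \cite{FF,P}, used also in
\cite{CK3,CK4}. By a {\it short} Lie superalgebra we mean a graded one,
$\g=\g_{-1}\oplus\g_0\oplus\g_1$, with $\g_0$ even and $\g_{\pm1}$ odd and
non-zero. By the Jacobi identity, the spaces $V^\pm=\g_{\mp1}$ with
$[a,b,c]^\pm=\pm[[a,b],c]$ form a pair, the {\it pair of $\g$}.

\begin{proposition}\label{TKK}
(a) If $\g$ is simple and the brackets of its pair $V$ are non-zero, then $V$
has zero center and every $V_\tau$ is simple.

(b) Every simple physical $N=6$ 3-algebra $T$ is of the form $V_\tau$, where
$V$ is the pair of a simple short Lie superalgebra having an anti-linear
automorphism that reverses the grading.
\end{proposition}
{\bf Proof.} By (\ref{FI}), the center of any pair is stable under all
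$L(a,b)$.

(a) If $U\neq0$ is a closed $\g_0$-submodule of $\g_{\mp1}$, the closure of
$U+[U,\g_{\pm1}]+[[U,\g_{\pm1}],\g_{\pm1}]$ is an ideal. Hence $U=\g_{\mp1}$,
and $[\g_{-1},\g_1]$ is dense in $\g_0$. So the $L(a,b)$ have no common proper
non-zero closed invariant subspace in $V^\pm$, and both claims follow.

(b) Let $V^+=T$, let $V^-$ be $T$ with the conjugate complex structure, and
let $\tau$ be the identity map. The bracket of $T$ makes $V$ a pair with
$V_\tau=T$. Its center is zero because $T$ is simple. For $a\in V^+$ and
$b\in V^-$, let $D(a,b)=(L(a,b),-L(b,a))$ act on $V^+\oplus V^-$. By
(\ref{FI}), each such operator $D$ satisfies
\begin{equation}\label{der}
[D,D(a,b)]=D(Da,b)+D(a,Db).
\end{equation}
Continuous multilinear maps of linearly compact spaces extend to completed
tensor products, so $V^+\widehat\otimes V^-$ acts on $V^+\oplus V^-$. Let
$\g_0$ be its quotient by the kernel of this action. By (\ref{der}), $\g_0$ is
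a linearly compact Lie algebra. Put $\g_{\mp1}=V^\pm$ and
$[a,b]=[b,a]=D(a,b)$. The Jacobi identity is (\ref{der}) for two odd
arguments and (\ref{skew}) for three. The map $(\tau,-\tau^{-1})$ extends to
the required anti-linear automorphism.

A non-zero closed ideal of $\g$ meets $\g_0$, since the center of $V$ is zero.
It then meets $V^+$ or $V^-$, since $\g_0$ acts faithfully. As $T$ is simple,
the ideal contains that space, hence $\g_0$, hence the other space.
\hfill$\Box$

\medskip

The next theorem is the only classification that we quote. The {\it type} of
a grading lists the degrees of the even and of the odd variables.

\begin{theorem}[{\cite[Remarks 3.2 and 3.4]{CK3}}]\label{list}
Consider the simple linearly compact short Lie superalgebras in which
$\g_{-1}$ and $\g_1$ have equal dimension or, in the infinite-dimensional
case, equal growth and size. Up to isomorphism and reversal of the grading,
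they are:
\begin{itemize}
\item[-] $psl(m,n)$ ($mn>1$) and $osp(2,2n)$, with their standard consistent
gradings;
\item[-] $H(2k,2)$ and $K(2k+1,2)$, of type $(0,\dots,0|1,-1)$;
\item[-] $S(1,2)$, $SHO(3,3)$ and $SKO(2,3;\beta)$, of type
$(0,\dots,0|1,\dots,1)$.
\end{itemize}
\end{theorem}
Growth and size are defined by counting codimensions in a filtration. Like
dimension, they agree on two subspaces exchanged by an anti-linear
automorphism. So the theorem applies to the superalgebras of
Proposition \ref{TKK}(b).

\begin{proposition}\label{models}
The pairs of these superalgebras are, in order, $\cA(m,n)$, $\cC(2n)$,
$\cP(2k)$, $\cP(2k+1)$, $\cSW$, $\cS$ and $\cW(\beta)$.
\end{proposition}
{\bf Proof.} Except in the last case, the brackets are given in
\cite[\S1, examples and proof of the main theorem]{CK3}. There $\g$ is
equipped with a linear automorphism $\phi$ that reverses the grading and
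squares to $-1$ on $\g_{\pm1}$, and $[[a,\phi b],c]$ is identified with our
$[a,sb,c]^+$. Here $sb=bJ^t$ for $\cC(2n)$, $sf=-f(-p,q,-t)$ for $\cP(m)$, and
$s=1$ otherwise. Both $\phi$ and $s$ satisfy (\ref{conj}), so $(1,s\phi^{-1})$
is an isomorphism of pairs.

For $SKO(2,3;\beta)$ we compute from the definition \cite[\S2]{CK2}. Call the
odd variables $\xi_0,\xi_1,\xi_2$, and let
$E=\sum_{i=1}^2(x_i\partial_i+\xi_i\partial_{\xi_i})$. An element
$f\in\g_{-1}=\C[[x_1,x_2]]$ acts by
$$\ad f=(Ef-2f)\partial_{\xi_0}+(\partial_1f)\partial_{\xi_1}
+(\partial_2f)\partial_{\xi_2}.$$
The space $\g_1$ consists of the elements
$G=v_0\xi_1\xi_2+v_1\xi_2\xi_0+v_2\xi_0\xi_1$ killed by
$\sum_{i=1}^2\partial_i\partial_{\xi_i}+(E-2\beta)\partial_{\xi_0}$, with
$v_0(0)=0$ if $\beta=0$. The equations are $\partial_2v_1=\partial_1v_2$ and
$\partial_iv_0=(E+1-2\beta)v_i$. Thus
$(v_0,v_1,v_2)=(Eg-2\beta g,\partial_1g,\partial_2g)$ for a unique $g$, taken
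modulo constants if $\beta=0$. Up to sign, $[[f,G],h]$ is the determinant of
the coefficient columns of $\ad f$, $G$ and $\ad h$. Row operations remove $E$
and leave $\pm2\langle f,g,h\rangle_{1,\beta}$. We absorb the constant
into $g$.

To find the second bracket, note that for a vector field $X$ and a function
$w$ the first satisfies
\begin{align*}
\langle Xf,g,h\rangle+\langle f,Xg,h\rangle+\langle f,g,Xh\rangle
&=(X+\dv X)\langle f,g,h\rangle,\\
\langle wf,g,h\rangle+\langle f,\beta wg,h\rangle+\langle f,g,wh\rangle
&=(2+\beta)w\langle f,g,h\rangle.
\end{align*}
For $a\in V^+$ and $b\in V^-$ we have $L(a,b)=X+w$, where
$X=a\{b,\cdot\}-\beta b\{a,\cdot\}$, $w=\{a,b\}$ and $\dv X=-(1+\beta)w$. Add
the two identities and compare with (\ref{FI}). Since the center is zero, we
get $L(b,a)=-X-\beta w=\langle b,a,\cdot\rangle_{\beta,1}$. \hfill$\Box$

\begin{corollary}\label{reduction}
The simple physical $N=6$ 3-algebras are exactly the $V_\tau$, where $V$ is a
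pair from Examples \ref{exA}--\ref{exW} and $\tau$ is a conjugation of $V$.
\end{corollary}
{\bf Proof.} Combine the three preceding statements. Reversing the grading
exchanges $V^+$ and $V^-$. For a pair with a conjugation this amounts to
passing to the complex conjugate pair, and our list is closed under that
operation. \hfill$\Box$

\section{Classification of conjugations}\label{class}

We begin with a fact from linear algebra that will be used twice.

\begin{lemma}\label{darboux}
Let $\omega$ be a symplectic form on a finite-dimensional space $U$, and fix
$\nu\in\C$. Any two anti-linear involutions $\tau$ of $U$ with
$\omega(\tau x,\tau y)=\nu\,\overline{\omega(x,y)}$ are conjugate under
$Sp(U)$.
\end{lemma}
{\bf Proof.} Assume $U\neq0$. On the real form fixed by $\tau$, the values of
$\omega$ lie in $\{z\mid z=\nu\bar z\}$, which is a real line $\R z_0$. So $U$
has a basis fixed by $\tau$ with Gram matrix $z_0J$. \hfill$\Box$

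\begin{proposition}\label{finite}
Every conjugation of $\cA(m,n)$ or $\cC(2n)$ is equivalent to one of those in
Examples \ref{exA} and \ref{exC}.
\end{proposition}
{\bf Proof.} The operators $L(a,b)$ span the same Lie algebra for both
brackets; let $\s$ be its derived algebra. By (\ref{conj}),
$\tau L(a,\tau b)\tau^{-1}=L(\tau a,b)$, so $\tau\s\tau^{-1}=\s$.

For $\cA(m,n)$ we have $\s=sl_m\oplus sl_n$, acting by left and right
multiplications. Thus $\tau$ preserves or exchanges the two matrix algebras
generated by the summands. Put $b^\sharp=(\tau b)^t$ and $b^*=\bar b^t$. By
the Skolem--Noether theorem, either $b^\sharp=Ab^*B$, or $m=n$ and
$b^\sharp=A\bar bB$, with $A,B$ invertible. The bracket of $V_\tau$ is
$ab^\sharp c-cb^\sharp a$, and (\ref{conj}) reads
\begin{equation}\label{sharp}
(ab^\sharp c-cb^\sharp a)^\sharp=c^\sharp ba^\sharp-a^\sharp bc^\sharp.
\end{equation}
The substitution $b\mapsto PbQ$, with $P,Q$ invertible, replaces $b^\sharp$ by
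$Q(PbQ)^\sharp P$.

In the first case $(ab^\sharp c)^\sharp=c^\sharp b'a^\sharp$ with
$b'=B^{-1}B^*bA^*A^{-1}$. As the center is zero, (\ref{sharp}) gives $b'=b$
for all $b$. Hence $B^*=\lambda B$ and $A^*=\lambda^{-1}A$, where necessarily
$|\lambda|=1$. Replacing $(A,B)$ by $(\lambda^{-1/2}A,\lambda^{1/2}B)$ makes
both matrices hermitian. The substitution turns them into $QAQ^*$ and
$P^*BP$, so Sylvester's theorem gives $A^3(m,n)_{p,q}$.

In the second case the substitution lets us assume $A=I_n$. Then
$(ab^\sharp c)^\sharp=a^\sharp b'c^\sharp$ with $b'=B^{-1}b\bar B$, and
(\ref{sharp}) gives $b'=-b$ for all $b$. So $B$ is an imaginary scalar, and
we may rescale it to $\pm i$. Transposition exchanges the two signs, and we
obtain $A^3(n)$.

For $\cC(2n)$ we have $\s=sp(V)$, whose invariant bilinear forms are the
multiples of $\omega$. Hence
$\omega(\tau a,\tau b)=\nu\,\overline{\omega(a,b)}$ for some $\nu$, and
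$\tau^2=-\nu$ by Remark \ref{simil}(b). This scalar commutes with $\tau$, so
it is real, and we may rescale to $\nu=\pm1$. The group $Sp(V)$ acts by
automorphisms. If $\nu=-1$, Lemma \ref{darboux} therefore gives $C^3(2n)_\R$.

If $\nu=1$, the form $\omega(a,\tau b)$ is hermitian and non-degenerate.
Choose $e_1$ with $\omega(e_1,\tau e_1)=\pm1$. The $\omega$-orthogonal
complement of $e_1,\tau e_1$ is stable under $\tau$. By induction $V$ is an
orthogonal sum of planes with bases $e_i,\tau e_i$, where
$\omega(e_i,\tau e_i)=\pm1$. So the number $p$ of minus signs determines
$\tau$ up to $Sp(V)$. For the conjugation defining $C^3(2n)_p$ we have
$\omega(a,\tau b)=-aHb^*$, and this number is $p$. \hfill$\Box$

\medskip

From now on $V$ is $\cP(m)$, $\cSW$, $\cS$ or $\cW(\beta)$. For either
bracket, $L(a,b)$ is the sum of a vector field $Y_{a,b}$ and an operator of
order zero. Up to sign, $Y_{a,b}$ is, respectively,
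\begin{equation}\label{fields}
X_{ab},\qquad\omega(a,b)\frac{d}{dx},\qquad\nabla a\times\nabla b,\qquad
ua\{b,\cdot\}-vb\{a,\cdot\},
\end{equation}
where $(u,v)=(1,\beta)$ for $a\in V^+$ and $(u,v)=(\beta,1)$ for $a\in V^-$.

\begin{lemma}\label{onto}
The operator $L(a,b)$ is surjective if and only if $Y_{a,b}(0)\neq0$.
\end{lemma}
{\bf Proof.} If $Y_{a,b}(0)\neq0$, the coefficient of some derivative
$\partial_z$ is invertible. Then $L(a,b)c=d$ can be solved for $c$ recursively
in powers of $z$. If $Y_{a,b}(0)=0$, then $L(a,b)$ acts on the
finite-dimensional space of $N$-jets at the origin, for every $N$. We may
assume $a\neq0$. By (\ref{skew}), $L(a,b)a=0$. So for large $N$ the induced
operator is not injective, and hence not surjective. \hfill$\Box$

\medskip

By a {\it symmetry} we mean a linear or anti-linear bijection of
$V^+\oplus V^-$ that preserves or exchanges the summands and preserves the
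brackets. Let $r(a)$ be the rank of the linear map $b\mapsto Y_{a,b}(0)$. By
Lemma \ref{onto}, $r(a)$ is the codimension of
$\{b\mid L(a,b)\mbox{ is not surjective}\}$, so all symmetries preserve $r$.
For $\cW(0)$ we have $r(1)=2$ on $V^+$ but $r\leq1$ on $V^-$. This pair
therefore has no conjugation, and we assume $\beta\neq0$ below.

Write $V=\prod_{j\geq0}V_j$, with the following degrees. In $\cP(m)$, the
$p_i$ and $q_i$ have degree $1$ and $t$ has degree $2$. In $\cSW$, $x$ has
degree $2$. In $\cS$, a product of $d$ variables has degree $2d-2$. In
$\cW(\beta)$, the $x_i$ have degree $1$. In all cases
$[V_i,V_j,V_k]\subset V_{i+j+k-2}$, and
\begin{equation}\label{trans}
c\in V_k,\quad k\geq1,\quad[V_0,V_0,c]=[V_0,V_1,c]=0
\quad\Longrightarrow\quad c=0.
\end{equation}
Indeed, the operators $L(a,b)$ with $a\in V_0$ and $b\in V_0+V_1$ include
$\partial_t$, $\partial_{q_i}+p_i\partial_t$ and
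$\partial_{p_i}-q_i\partial_t$ for $\cP(m)$, and all partial derivatives in
the other cases. Put $F_k=\prod_{j\geq k}V_j$.

\begin{lemma}\label{filtration}
Every symmetry preserves the filtration $(F_k)$.
\end{lemma}
{\bf Proof.} By (\ref{fields}), for $a\notin F_1$ the rank $r(a)$ is $m$, $1$,
$2$, $2$ in the four cases. For $a\in F_1$ it is $0$ in $\cP(1)$, $\cSW$ and
$\cS$. In the remaining cases it is at most $1$, because $Y_{a,b}(0)$ then
depends only on $b(0)$. So $F_1$ is the set where $r$ is not maximal, and it
is preserved. By (\ref{trans}), for $k\geq1$,
$$F_{k+1}=\{c\in F_k\mid[V,V,c]\subset F_{k-1},\ [V,F_1,c]\subset F_k\},$$
and the lemma follows by induction. \hfill$\Box$

\medskip

Consequently the degree-preserving component of a symmetry, its {\it leading
part}, is again a symmetry. In particular, the leading part of a conjugation
is a conjugation.

\begin{lemma}\label{root}
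Two conjugations whose leading parts agree on $V_0+V_1$ are equivalent.
\end{lemma}
{\bf Proof.} Let $\sigma,\sigma'$ be the corresponding involutions of
$V^+\oplus V^-$. Then $\rho=\sigma'\sigma$ is a linear automorphism of the
pair. Its leading part is the identity on $V_0+V_1$, hence on every $V_k$, by
(\ref{trans}) and induction. Thus $(\rho-1)F_k\subset F_{k+1}$, and
$\rho^s=\sum_{j\geq0}\binom sj(\rho-1)^j$ converges for all $s$. Modulo any
$F_k$, the identity $\rho^s[a,b,c]=[\rho^sa,\rho^sb,\rho^sc]$ is polynomial in
$s$. It holds for positive integers, hence for $s=1/2$. Since
$\sigma\rho\sigma=\rho^{-1}$ and the series for $\rho^{1/2}$ has real
coefficients, $\sigma\rho^{1/2}\sigma=\rho^{-1/2}$. Therefore
$\rho^{1/2}\sigma\rho^{-1/2}=\rho\sigma=\sigma'$, and $\rho^{1/2}$ is an
isomorphism between the two 3-algebras. \hfill$\Box$

\begin{proposition}\label{infinite}
Every conjugation of $\cP(m)$, $\cSW$, $\cS$ or $\cW(\beta)$ is equivalent to
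one of those in Examples \ref{exP}--\ref{exW}. In particular, $\cW(\beta)$ has
a conjugation only if $|\beta|=1$.
\end{proposition}
{\bf Proof.} By Lemma \ref{root} we may assume that $\tau$ preserves degrees,
and we need only normalize it on $V_0+V_1$. The dilation acting on $V_j$ by
$s^j$ is a similitude with multiplier $s^2$. By Remark \ref{simil}(a), it lets
us multiply $\tau|_{V_0}$ by any non-zero complex number.

Let $V=\cSW$ or $\cS$. Then $V_1=0$, and for $a,b\in V_0$ we have $L(a,b)=0$
exactly when $a$ and $b$ are linearly dependent. For $b\in V_0$, putting
$a=\tau b$ in (\ref{conj}) gives $L(\tau^2b,b)=0$. So $\tau^2$ is a scalar on
$V_0$. This scalar commutes with $\tau$, so it is real, and we may rescale it
to $\pm1$. Thus $\tau|_{V_0}$ is a real or a quaternionic structure. Each is
unique up to $GL(V_0)$, and the second cannot occur for $\cS$, where
$\dim V_0=3$. The group $GL(V_0)$ acts on $V$ by similitudes, through constant
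matrices or linear substitutions, and a dilation cancels the multiplier. We
obtain $SW^3_\R$, $SW^3_\HH$ or $S^3$.

Let $V=\cW(\beta)$ or $\cP(m)$. In the latter case put $\beta=-1$ and
$\{x,y\}=X_x(y)$ for $x,y\in V_1$. Now $V_0=\C1$, so we may assume $\tau1=1$.
The form $\{\,,\}$ on $V_1$ is symplectic, and for $x,y\in V_1$,
$$[x,1,y]^+=-\beta\{x,y\},\quad[x,1,y]^-=-\{x,y\},\quad
[1,x,y]^+=\{x,y\},\quad[1,x,y]^-=\beta\{x,y\}.$$
Applied to $(x,1,y)$ and $(1,x,y)$, condition (\ref{conj}) becomes
\begin{equation}\label{low}
\{\tau x,\tau y\}=\bar\beta\,\overline{\{x,y\}},\qquad
\overline{\{\tau x,y\}}=\beta\{x,\tau y\}.
\end{equation}
Together these give $\{\tau^2x,\tau y\}=|\beta|^2\{x,\tau y\}$, so
$\tau^2=|\beta|^2$ on $V_1$. Using the first relation twice, we get
$|\beta|^4\{x,y\}=|\beta|^2\{x,y\}$. Hence $|\beta|=1$ and $\tau^2=1$ on
$V_1$. By Lemma \ref{darboux}, $\tau|_{V_1}$ is unique up to $Sp(V_1)$. This
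group acts on $V$ by linear substitutions, which are automorphisms fixing $1$.
We obtain $W^3_\beta$ or $P^3(m)$. \hfill$\Box$

\begin{proposition}\label{noreal}
If $W^3_\beta$ has an anti-linear automorphism $C$, then $\beta=\pm1$.
\end{proposition}
{\bf Proof.} The map $(C,\tau C\tau^{-1})$ is a symmetry, so we may replace
$C$ by its leading part. For $x,y\in V_1$ the operator $L(x,\tau y)$ acts on
the line $V_0$ by the scalar $\eta(x,y)=\{x,\tau y\}$. Hence
$\eta(Cx,Cy)=\overline{\eta(x,y)}$. The second relation in (\ref{low}) reads
$\beta\eta(x,y)=-\overline{\eta(y,x)}$. Substituting $Cx,Cy$ and conjugating,
we find the same relation with $\bar\beta$ in place of $\beta$. Since
$\eta\neq0$, the number $\beta$ is real. \hfill$\Box$

\end{document}
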